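\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rdown}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
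\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\title[Quasi-$F$-splitting of klt threefolds]
{A short proof of the quasi-$F$-splitting of klt threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $\Q$-factorial affine klt threefolds in characteristic $p>41$ are quasi-$F$-split, and that this fails for $p=41$. The new ingredient is an elementary vanishing theorem on rational surfaces, which lifts log del Pezzo pairs with standard coefficients to characteristic zero for $p>19$ without classifying them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper revisits the main theorem of \cite{KTT24}, due to Kawakami, Takamatsu, Tanaka, Witaszek, Yobuko, and Yoshikawa.

Following Yobuko \cite{Yob19}, a variety $X$ of characteristic $p>0$ is called \emph{quasi-$F$-split} if, for some $n\geq 1$, the restriction map $R^{n-1}$ extends $W_n\cO_X$-linearly along the Frobenius:
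\[
\begin{tikzcd}
W_n\cO_X \arrow{r}{F} \arrow{d}[swap]{R^{n-1}} & F_*W_n\cO_X \arrow[dashed]{ld}{\alpha}\\
\cO_X.
\end{tikzcd}
\]
Klt threefold singularities can fail to be $F$-split in every characteristic \cite{CTW18}. In contrast, the $\Q$-factorial ones are quasi-$F$-split for $p\gg0$ \cite{KTT25}, and the exact bound was found in \cite{KTT24}. We give new proofs of both halves of that result.

\begin{theoremA}[Theorem \ref{t-threefold}]\label{tA}
Let $(X,\Delta)$ be a $\Q$-factorial affine klt pair of dimension three over a perfect field $k$ of characteristic $p>41$, and assume that $\Delta$ has standard coefficients (for example, $\Delta=0$). Then $(X,\Delta)$ is quasi-$F$-split, and $X$ lifts to $W_2(k)$.
\end{theoremA}

\begin{theoremA}[Theorem \ref{t-41}]\label{tB}
Over an algebraically closed field of characteristic $41$, the hypersurface $\{x^2+y^3+z^7+w^{41}=0\}\subseteq\bA^4$ is $\Q$-factorial and canonical, but not quasi-$F$-split.
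\end{theoremA}

The earlier article \cite{KTT25} had already reduced Theorem \ref{tA} to the following statement on surfaces, in which the difficulty lies.

\begin{theoremA}[Theorem \ref{t-ldp}]\label{tC}
Log del Pezzo pairs with standard coefficients over a perfect field of characteristic $p>41$ are quasi-$F$-split.
\end{theoremA}

It was also observed in \cite[Remark 6.21]{KTT25} that Theorem \ref{tC} would follow if such pairs were known to be log liftable. Log liftability is conjectured for $p>5$ \cite[Conjecture 1.1]{KTT24}, and the proof in \cite{KTT24} works around this conjecture. It constructs resolutions with effective crepant boundary, isolates the cusps at which these are not log resolutions, proves a weak form of liftability, and treats mild and severe cusps by different methods. Its liftability and vanishing inputs \cite{ABL22,Kaw22} rest on Lacini's classification of klt del Pezzo surfaces of Picard rank one \cite{Lac24}.

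We replace all of this, the classification included, with one statement.

\begin{theoremA}[Theorem \ref{t-van}]\label{tD}
Let $W$ be a smooth projective rational surface over an algebraically closed field of characteristic $p>19$, and let $S$ be a reduced simple normal crossing divisor on $W$. If $K_W+\frac12S$ is not pseudo-effective, then
\[
H^0(W,\Omega^1_W(\log S)\otimes\omega_W)=0.
\]
\end{theoremA}

This group is dual to the obstruction space $H^2(W,T_W(-\log S))$. Hence Theorem \ref{tD} proves the above conjecture for $p>19$ (Corollary \ref{c-lift}). We do not address the range $5<p\leq19$.

Besides the standard theory of surfaces, our proof of Theorem \ref{tA} quotes three substantial results: the Cartier operator criterion and the reduction to surfaces from \cite{KTT25}, and a bound of Koll\'ar in characteristic zero \cite{Kol94}. They are stated in Section \ref{s-prelim}. All three predate \cite{KTT24} and are quoted there as well. No result of \cite{KTT24} is used.

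\subsection{Overview of the proofs}

\subsubsection{Sketch of the proof of Theorem \ref{tD}}
Take a counterexample in which $S$ has as few components as possible, so that a nonzero section $s$ has a pole along each of them. We run a $(K_W+\frac12S)$-MMP. The point is that the boundary is dictated by $s$, and not by the log del Pezzo pair that we eventually care about. The coefficient $\frac12$ serves two purposes.
\begin{enumerate}
\item If the MMP ends with a fibration, then $S$ has degree at most three on a general fibre, and this forces $s=0$.
\item If it ends with a surface of Picard rank one, then the contracted curves have discrepancy greater than $-\frac12$. This leaves only Du Val points and chains $(-2,\dots,-2,-3)$, and Noether's formula bounds their determinants by $19$.
\end{enumerate}
In the second case, residues show that all of $S$ has been contracted and that there is no Du Val point. Riemann--Roch and a count of the zeros of $s$ then give $K_V^2=-1$ on the minimal resolution $V$. This contradicts the unimodularity of $\Pic V$ modulo $8$.

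Several ingredients have precedents. The MMP for $K+\frac12S$ is central to Palka's work on complex cuspidal curves \cite{Pal19}. For complex rational cuspidal plane curves and $\Q$-homology planes of log general type, Palka and Pe{\l}ka derived the vanishing of $H^2(T(-\log S))$ from $\kappa(K+\frac12S)=-\infty$ by classifying the surfaces in question \cite{PP18,Pel21}. The argument in (1) is known, see \cite[Proposition 6.2]{FZ94} and \cite[Lemma 4.8]{KTT24}. Without a boundary, the list in (2) is in \cite[Proposition A.16]{Lac24}, and it is combined with Noether's formula for Calabi--Yau surfaces in \cite[Proposition 3.1]{BWX26}. The use of residues together with determinants prime to $p$ follows Graf \cite{Gra21}. We prove what we need of these facts.

\subsubsection{Sketch of the proofs of Theorems \ref{tC} and \ref{tB}}
The criterion of \cite{KTT25} asks for two vanishings on a log resolution. One is contained in Theorem \ref{tD}. The other follows from a gap for pseudo-effective thresholds, which we obtain by lifting and applying Koll\'ar's bound. This last idea is taken from \cite[Subsection 5.1]{KTT24}; it becomes brief once full log liftability is available.

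For Theorem \ref{tB}, we use an obstruction due to Kawakami--Takamatsu--Yoshikawa \cite{KTY22}, of which we include a direct proof. The exponents are those of the pair on $\bP^2$ in \cite[Section 6]{KTT24}, and similar hypersurfaces appear in \cite{CTW18,TY26}. Working with the equation removes the need for orbifold cones.

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}\label{ss-notation}
\begin{enumerate}
\item Unless stated otherwise, the base field $k$ is algebraically closed of characteristic $p>0$. We write \emph{snc} for simple normal crossing; the components of an snc divisor are smooth.
\item A coefficient is \emph{standard} if it equals $1-\frac1d$ for some $d\in\Z_{>0}$.
\item We use the minimal model program for surfaces \cite{Tan14} and the terminology of \cite{KM98}. A klt surface has rational singularities and is $\Q$-factorial. The exceptional divisor of its minimal resolution is a disjoint union of snc trees of smooth rational curves \cite[Section 3.3]{Kol13}.
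\item A \emph{log del Pezzo pair} is a projective klt surface pair $(X,\Delta)$ with $\Delta\geq0$ and $-(K_X+\Delta)$ ample. Such a surface $X$ is rational \cite[Section 3]{Tan15}.
\item\label{i-lift} Let $E$ be a reduced snc divisor on a smooth projective surface $Y$. If $H^2(Y,T_Y(-\log E))=H^2(Y,\cO_Y)=0$, then $(Y,E)$ \emph{lifts to $W(k)$}: the surface and the components of $E$ lift to a smooth projective $W(k)$-scheme with a relatively snc divisor \cite[Theorem 2.3]{KN22}.
\end{enumerate}

\subsection{Quasi-$F$-splitting}

For a $\Q$-divisor $D$ on a normal variety $X$, set $\cO_X(D):=\cO_X(\rdown D)$, and let $W_n\cO_X(D)$ be the sheaf of Witt vectors $(\varphi_0,\dots,\varphi_{n-1})$ with $\varphi_i\in\cO_X(p^iD)$.

\begin{definition}
A pair $(X,\Delta)$ with $\rdown\Delta=0$ is \emph{quasi-$F$-split} if, for some $n$, there is a $W_n\cO_X$-linear map $\alpha\colon F_*W_n\cO_X(p\Delta)\to\cO_X$ such that $\alpha\circ F=R^{n-1}$ on $W_n\cO_X(\Delta)$.
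\end{definition}

\begin{theorem}[{\cite[Theorem 5.13]{KTT25}}]\label{t-criterion}
Let $f\colon Y\to X$ be a log resolution of a log del Pezzo pair $(X,\Delta)$, and set $E:=f_*^{-1}\Delta_\red+\Exc(f)$. Let $B_Y$ be a $\Q$-divisor such that $\Supp B_Y=\Supp\{B_Y\}=E$, $\rdown{B_Y}\leq0$, $f_*B_Y=\Delta$, and $-(K_Y+B_Y)$ is ample. Then $(X,\Delta)$ is quasi-$F$-split provided that
\begin{enumerate}
\item $H^0(Y,\Omega^1_Y(\log E)\otimes\cO_Y(K_Y+B_Y))=0$, and
\item $H^0(Y,\cO_Y(K_Y+E+p^\ell(K_Y+B_Y)))=0$ for all $\ell\geq1$.
\end{enumerate}
\end{theorem}

In the cited theorem, (2) is only required for the subspace of locally exact forms.

\begin{theorem}[{\cite[proof of Theorem 6.19 and Remark 6.21]{KTT25}}]\label{t-reduction}
Fix a prime $p>41$. Suppose that all log del Pezzo pairs with standard coefficients over perfect fields of characteristic $p$ are quasi-$F$-split. Then so are all three-dimensional $\Q$-factorial affine klt pairs with standard coefficients over such fields.
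\end{theorem}

This is the inversion of adjunction of \cite{KTT25} applied to a plt blow-up. The same implication is quoted in \cite[Subsection 1.1 and Theorem 8.2]{KTT24}.

\subsection{Koll\'ar's bound}

\begin{theorem}[{\cite[(5.1.2) and Theorem 5.3]{Kol94}}]\label{t-kollar}
Over an algebraically closed field of characteristic zero, let $(Z,B+tC)$ be a projective klt surface pair with $\rho(Z)=1$, where $B$ has standard coefficients and $C\not\subseteq\Supp B$ is a prime divisor. If $K_Z+B+tC\equiv0$, then $t\leq\frac{41}{42}$.
\end{theorem}

\subsection{Residues}

Let $R$ be a reduced snc divisor on a smooth projective surface $V$. For each component $E$ of $R$ there is a residue sequence
\[
0\to\Omega^1_V(\log(R-E))\to\Omega^1_V(\log R)\to\cO_E\to0.
\]

\begin{lemma}[cf.\ {\cite[Subsection 8.C]{Gra21}}]\label{l-residue}
Let $R_0$ be a connected component of $R$ whose intersection matrix has determinant prime to $p$. Then every $\sigma\in H^0(R_0,\Omega^1_V(\log R)|_{R_0})$ has residue zero along every component of $R_0$.
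\end{lemma}

\begin{proof}
The residue along a component $E$ is a constant $\lambda_E\in k$. Fix $E$, and choose a rational function $y$ with $\mathrm{div}(y)=E+A$ and $E\not\subseteq\Supp A$. The rational section $\sigma|_E-\lambda_E\,dy/y$ of $\Omega^1_V(\log R)|_E$ has no residue along $E$, so it is a rational one-form on $E$. Its residue at a point $Q\in E$ is
\[
\sum_{E'\neq E}\lambda_{E'}(E'\cdot E)_Q-\lambda_E(A\cdot E)_Q.
\]
Since $A\cdot E=-E^2$, the residue theorem gives $\sum_{E'\subseteq R_0}\lambda_{E'}(E'\cdot E)=0$ in $k$. This holds for every $E$, and the intersection matrix is invertible over $k$.
\end{proof}

\section{A vanishing theorem for rational surfaces}\label{s-van}

In this section we assume that $p>19$. Our aim is to prove the following theorem and to deduce log liftability from it (Corollary \ref{c-lift}).

\begin{theorem}\label{t-van}
Let $S$ be a reduced snc divisor on a smooth projective rational surface $W$ such that $K_W+\frac12S$ is not pseudo-effective. Then $H^0(W,\Omega^1_W(\log S)\otimes\omega_W)=0$.
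\end{theorem}

\subsection{A minimal counterexample}

\begin{notation}\label{n-1}
Suppose that Theorem \ref{t-van} fails. Among all counterexamples $(W,S)$, choose one for which $S$ has the least number of components, and fix a nonzero section $s$ of $\Omega^1_W(\log S)\otimes\omega_W$. Removing a component of $S$ preserves the hypothesis of the theorem. Therefore $s$ has nonzero residue along every component of $S$. Equivalently, as a rational section of $\Omega^1_W\otimes\omega_W$, it has a pole along each of them.

Let $g\colon W\to X$ be a $(K_W+\frac12S)$-MMP and set $S_X:=g_*S$. The pair $(X,\frac12S_X)$ is klt, and there is a $(K_X+\frac12S_X)$-Mori fibre space $X\to T$.
\end{notation}

\begin{lemma}\label{l-fibre}
The base $T$ is a point. Thus $\rho(X)=1$, and both $-(K_X+\frac12S_X)$ and $-K_X$ are ample.
\end{lemma}

\begin{proof}
Otherwise, let $\Gamma\simeq\bP^1$ be a general fibre of $W\to T$. From $(K_W+\frac12S)\cdot\Gamma<0$ we get $S\cdot\Gamma\leq3<p$, so $S$ meets $\Gamma$ transversally. Twisting the logarithmic conormal sequence by $\omega_W|_\Gamma\simeq\cO_{\bP^1}(-2)$ gives
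\[
0\to\cO_{\bP^1}(-2)\to(\Omega^1_W(\log S)\otimes\omega_W)|_\Gamma\to\cO_{\bP^1}(S\cdot\Gamma-4)\to0.
\]
Hence $s$ vanishes on a general fibre, which is absurd.
\end{proof}

\begin{notation}\label{n-2}
For a $g$-exceptional curve $E$, let $c(E)$ be the negative of its discrepancy with respect to $(X,\frac12S_X)$. An MMP strictly increases the discrepancies of the curves that it contracts \cite[Lemma 3.38]{KM98}, so $c(E)<\frac12\mult_ES$. In particular,
\begin{equation}\label{e-c}
c(E)<\tfrac12,\qquad\text{and}\qquad c(E)\geq0\ \Longrightarrow\ E\subseteq S.
\end{equation}
Factor $g$ through the minimal resolution of $X$:
\[
g\colon W\xrightarrow{h}V\xrightarrow{\mu}X.
\]
Let $R$ be the reduced exceptional divisor of $\mu$, let $J$ be its number of irreducible components, and set $S':=\mu_*^{-1}S_X$. Write
\[
K_V+\tfrac12S'+B=\mu^*(K_X+\tfrac12S_X).
\]
As $\mu$ is minimal, $B\geq0$. By (\ref{e-c}), the coefficients of $B$ are less than $\frac12$ and $h_*S=S'+R$. Since $V$ is rational of Picard rank $J+1$, we have $K_V^2=9-J$ and $c_2(V)=J+3$.
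\end{notation}

We keep Notation \ref{n-1} and Notation \ref{n-2} until the end of Subsection \ref{ss-contradiction}.

\subsection{Singularities of the Mori fibre space}

\begin{lemma}\label{l-sing}
Every connected component $R_0$ of $R$ is of one of the following types.
\begin{enumerate}
\item[(I)] $R_0$ consists of $(-2)$-curves, and $S'\cdot R_0\leq1$.
\item[(II)] $R_0$ is a chain of length $j\geq1$ with self-intersection numbers $(-2,\dots,-2,-3)$, and $S'\cdot R_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show the following.
\begin{enumerate}
\item[$(*)$] Let $Z\geq0$ be a $\Q$-divisor supported on $R$ with $(K_V+\frac12S'+Z)\cdot E\geq0$ for every component $E$ of $Z$. Then the coefficients of $Z$ are less than $\frac12$.
\end{enumerate}
Indeed, the assumption reads $(Z-B)\cdot E\geq0$. The positive part $P$ of $Z-B$ thus satisfies $P^2\geq P\cdot(Z-B)\geq0$. By negative definiteness $P=0$, that is, $Z\leq B$.

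For a component $E$ of $R$, set $u(E):=(K_V+S')\cdot E=(-E^2-2)+S'\cdot E\in\Z_{\geq0}$. If $G\leq R$ is a reduced divisor containing $E$, then adjunction gives
\[
2\left(K_V+\tfrac12S'+\tfrac12G\right)\cdot E=u(E)-2+(G-E)\cdot E.
\]
If $u(E)\geq2$, then $Z=\frac12E$ violates $(*)$. If two components of $R_0$ have $u\geq1$, then so does $Z=\frac12G$, where $G$ is the chain joining them. Hence $\sum_{E\subseteq R_0}u(E)\leq1$.

Consequently, either (I) holds, or $R_0$ is disjoint from $S'$ and consists of one $(-3)$-curve and some $(-2)$-curves. In the latter case, suppose that (II) fails. Then there is a chain $G$ starting at the $(-3)$-curve, possibly of length one, whose last curve has two neighbours $G_1,G_2$ outside $G$. For $Z=\frac12G+\frac14(G_1+G_2)$, all the intersection numbers in $(*)$ are zero. This is a contradiction.
\end{proof}

Let $j_1,\dots,j_r$ be the lengths of the chains of type (II).

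\begin{lemma}\label{l-noether}
We have
\begin{equation}\label{e-noether}
K_X^2=9-J+\sum_{i=1}^r\frac{j_i}{2j_i+1}.
\end{equation}
Moreover, $K_X^2\leq9$, and the intersection matrix of each connected component of $R$ has determinant prime to $p$.
\end{lemma}

\begin{proof}
The divisor $\mu^*K_X-K_V$ is zero on the components of type (I). On a chain of type (II) and length $j$, its coefficients are $\frac1{2j+1},\dots,\frac j{2j+1}$, the last one belonging to the $(-3)$-curve. Thus $K_X^2=\mu^*K_X\cdot K_V$ is given by (\ref{e-noether}).

A connected component with $j$ curves contributes $j$ to $9-K_X^2$ in type (I), and more than $j-\frac12$ in type (II). Hence $K_X^2\leq9$. Since $K_X^2>0$, we also get $j\leq8$ in type (I) and $j\leq9$ in type (II). The absolute value of the determinant is at most $9$ for an ADE configuration of rank at most $8$, and it is $2j+1\leq19$ in type (II).
\end{proof}

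\begin{lemma}\label{l-boundary}
We have $S'=0$, and $s$ is a section of $\Omega^1_V(\log R)\otimes\omega_V$ with nonzero residue along every component of $R$.
\end{lemma}

\begin{proof}
Let us show that $S'+R$ is snc. This holds near $R$ by Lemma \ref{l-sing}. Suppose that it fails at a point $P\notin R$. Then $h$ is not an isomorphism over $P$, so the exceptional curve $E$ of the blow-up at $P$ appears on $W$. We have $c(E)=\frac12\mult_PS'-1\geq0$. By (\ref{e-c}), $\mult_PS'=2$ and $s$ has a pole along $E$.

Choose formal coordinates at $P$ in which $S'$ is defined by $\varphi=y^2-x^m$, where $m\geq2$. Since $s$ has logarithmic poles along $S'$ in a punctured neighbourhood of $P$, we can write
\[
s=\frac{a\,dx+b\,dy}{\varphi}\otimes(dx\wedge dy),\qquad a,b\in k[[x,y]],
\]
and $\varphi$ divides $(a\,dx+b\,dy)\wedge d\varphi$. In other words,
\[
2ay+mbx^{m-1}\in(y^2-x^m).
\]
The coefficient of $y$ gives $a(P)=0$, and setting $y=0$ gives $m\,b(P)=0$. If $b(P)=0$, then the pullbacks of $a\,dx+b\,dy$ and of $dx\wedge dy$ both vanish along $E$, whereas $\varphi$ vanishes to order exactly two. Then $s$ would have no pole along $E$. Therefore $p$ divides $m$.

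Let $C$ be the sum of the components of $S'$ through $P$; its $\delta$-invariant at $P$ is $\rdown{m/2}$. If $m$ is odd, then $C$ is irreducible and $p_a(C)\geq\frac{p-1}2$. If $m$ is even, then $C$ has at most two components and $p_a(C)\geq\frac m2-1\geq p-1$. As $p\geq23$, we get $p_a(C)\geq11$ in both cases. On the other hand, $\mu_*C\equiv-\lambda K_X$ with $0<\lambda<2$ by Lemma \ref{l-fibre}, and $\mu^*(K_X+\mu_*C)-(K_V+C)$ is effective and exceptional. Hence
\[
20\leq(K_V+C)\cdot C\leq(K_X+\mu_*C)\cdot\mu_*C=\lambda(\lambda-1)K_X^2<18,
\]
which is absurd. Thus $S'+R$ is snc.

As $h$ is an isomorphism outside a finite subset of $V$, the section $s$ extends to a section of the vector bundle $\Omega^1_V(\log(S'+R))\otimes\omega_V$. Its residue along any component $C$ of $S'+R=h_*S$ is a nonzero section of $\omega_V|_C$, so $K_V\cdot C\geq0$. But a component $C$ of $S'$ would satisfy $K_V\cdot C\leq K_X\cdot\mu_*C<0$. Therefore $S'=0$.
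\end{proof}

\subsection{Proof of the vanishing theorem}\label{ss-contradiction}

\begin{proof}[Proof of Theorem \ref{t-van}]
We derive a contradiction in four steps.

\begin{step}\label{s1}
$K_V^2\leq-1$. In particular, $R\neq0$.
\end{step}

By Lemma \ref{l-residue} and Lemma \ref{l-noether}, a global section of $\Omega^1_V(\log R)$ has no residues. So it lies in $H^0(V,\Omega^1_V)$, which is zero because $V$ is rational. Multiplication by $s$ embeds $H^0(V,\omega_V^{-1})$ into $H^0(V,\Omega^1_V(\log R))=0$. Since $h^2(V,\omega_V^{-1})=h^0(V,\omega_V^{2})=0$, Riemann--Roch gives $1+K_V^2=\chi(V,\omega_V^{-1})\leq0$.

\begin{step}\label{s2}
All connected components of $R$ are of type {\rm(II)}, and the section $s$ of $\Omega^1_V(\log R)\otimes\omega_V$ has only finitely many zeros.
\end{step}

Let $N\geq0$ be the divisorial part of the zero scheme of $s$, so that $s$ comes from a section $s_0$ of $\Omega^1_V(\log R)\otimes\cO_V(K_V-N)$. Let $E$ be a component of $R$. By Lemma \ref{l-boundary}, $E\not\subseteq\Supp N$ and the residue of $s_0$ is a nonzero section of $\cO_V(K_V-N)|_E$. Hence
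\[
0\leq N\cdot E\leq K_V\cdot E.
\]
Suppose that a connected component $R_0$ is of type (I) or meets $N$. As $K_V\cdot R_0$ equals $0$ in type (I) and $1$ in type (II), we get $(K_V-N)\cdot E=0$ for all $E\subseteq R_0$. Then $\cO_V(K_V-N)$ is trivial on the tree of rational curves $R_0$, and $s_0|_{R_0}$ contradicts Lemma \ref{l-residue}. So type (I) does not occur, and $N$ is disjoint from $R$.

Assume that $N\neq0$. Then $N$ is the pullback of an ample divisor on $X$, so $N^2>0$ and $K_V\cdot N<0$. As $h^0(V,\cO_V(K_V-N))=0$, Riemann--Roch gives $h^0(V,\cO_V(N))\geq2$. Pick a component $E$ of $R$. Since $\cO_V(N)|_E$ is trivial, some nonzero $\tau\in H^0(V,\cO_V(N))$ vanishes on $E$. Then $\tau s_0$ is a nonzero section of $\Omega^1_V(\log(R-E))\otimes\omega_V$. The divisor $K_V+\frac12(R-E)$ pushes forward to $K_X$, so it is not pseudo-effective. Thus $(V,R-E)$ is a counterexample with fewer components than $(W,S)$, contrary to our choice. Hence $N=0$.

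\begin{step}\label{s3}
$K_V^2=-1$, that is, $j_1+\dots+j_r=J=10$.
\end{step}

The divisor $R$ consists of $J$ smooth rational curves with $J-r$ nodes, and $K_V\cdot R=r$. The residue sequences give
\[
c_2(\Omega^1_V(\log R))=c_2(V)-2J+(J-r)=3-r.
\]
Since the zero scheme of $s$ is finite, its length is
\[
c_2(\Omega^1_V(\log R)\otimes\omega_V)=(3-r)+(K_V+R)\cdot K_V+K_V^2=3+2K_V^2.
\]
Thus $K_V^2\geq-1$, and equality holds by Step \ref{s1}.

\begin{step}
The number $D:=K_X^2\prod_{i=1}^r(2j_i+1)$ is a perfect square and is congruent to $5$ modulo $8$.
\end{step}

The class $\mu^*K_X$ and the components of $R$ form a basis of $(\Pic V)\otimes\Q$ whose Gram determinant has absolute value $D$. The lattice $\Pic V$ is unimodular, so $D$ is the square of a rational number. Let $e_\nu$ be the $\nu$-th elementary symmetric function of $j_1,\dots,j_r$. By (\ref{e-noether}) and Step \ref{s3},
\[
D=-\prod_i(1+2j_i)+\sum_ij_i\prod_{l\neq i}(1+2j_l)
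=\sum_{\nu\geq0}(\nu-2)2^{\nu-1}e_\nu.
\]
So $D$ is an integer, and $D\equiv-1-e_1+4e_3\pmod8$. As $e_1=10$, the number $n$ of odd $j_i$ is even, and hence $e_3\equiv\binom n3\equiv0\pmod2$. Therefore $D\equiv5\pmod8$.

\medskip
No square is congruent to $5$ modulo $8$, and the theorem follows.
\end{proof}

\subsection{Log liftability}

\begin{corollary}\label{c-lift}
Assume $p>19$. Let $(X,\Delta)$ be a log del Pezzo pair such that the nonzero coefficients of $\Delta$ are at least $\frac12$. Let $f\colon Y\to X$ be any log resolution, and set $E:=f_*^{-1}\Delta_\red+\Exc(f)$. Then $H^0(Y,\Omega^1_Y(\log E)\otimes\omega_Y)=0$, and $(Y,E)$ lifts to $W(k)$.
\end{corollary}

\begin{proof}
The surface $Y$ is rational. Since $f_*(K_Y+\frac12E)\leq K_X+\Delta$, the divisor $K_Y+\frac12E$ is not pseudo-effective, and Theorem \ref{t-van} gives the vanishing. By Serre duality $H^2(Y,T_Y(-\log E))=0$, so Subsection \ref{ss-notation}(\ref{i-lift}) applies.
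\end{proof}

\section{Quasi-$F$-splitting of log del Pezzo pairs}

The goal of this section is Theorem \ref{t-ldp}. We begin by turning Koll\'ar's bound into a statement about snc pairs in positive characteristic.

\subsection{A gap for pseudo-effective thresholds}

\begin{proposition}\label{p-gap}
Assume $p>19$. Let $Y$ be a smooth projective surface, $B$ a $\Q$-divisor with standard coefficients, and $C\not\subseteq\Supp B$ a prime divisor such that $B+C$ has snc support. If $K_Y+B+tC$ is pseudo-effective for some $t<1$, then so is $K_Y+B+\frac{41}{42}C$.
\end{proposition}

\begin{proof}
Suppose not. Set $a:=\frac{41}{42}$, and let $t\in(a,1)$ be the least real number for which $K_Y+B+tC$ is pseudo-effective. Run a $(K_Y+B+tC)$-MMP to make this divisor nef, and continue with a $(K_Y+B+aC)$-MMP with scaling of $C$. For $u<t$ close to $t$, each step is $(K_Y+B+uC)$-negative. Hence $t$ remains the pseudo-effective threshold, and all steps of the second MMP are $(K_Y+B+tC)$-trivial. We arrive at a Mori fibre space $Z\to T$ such that $(Z,B_Z+tC_Z)$ is klt, $C_Z$ is ample over $T$, and
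\[
K_Z+B_Z+tC_Z\equiv_T0,
\]
where $B_Z$ and $C_Z$ denote the pushforwards. In particular, $t\in\Q$.

Assume that $\dim T=1$. Intersecting with a general fibre gives $mt+\beta=2$, where $m\in\Z_{>0}$ and $\beta$ is a sum of standard coefficients. As $\frac56<t<1$, either $m=2$ and $0<\beta<\frac13$, or $m=1$ and $1<\beta<\frac76$. Both are impossible, since such a sum is at least $\frac12$ if it is positive, and at least $\frac12+\frac23$ if it exceeds $1$.

Thus $T$ is a point, $\rho(Z)=1$, and $(Z,B_Z+aC_Z)$ is a log del Pezzo pair. Take a log resolution $\pi\colon Z'\to Z$ of this pair and write
\[
K_{Z'}+\Theta=\pi^*(K_Z+B_Z+tC_Z).
\]
By Corollary \ref{c-lift}, $Z'$ lifts to $W(k)$ together with $\Exc(\pi)$ and the components of $\Theta$. Let $(Z'_0,\Theta_0)$ be the geometric generic fibre. Genera and intersection numbers are constant in the family. In particular, $K_{Z'_0}+\Theta_0$ has square zero and degree zero with respect to an ample divisor, so it is numerically trivial by the Hodge index theorem.

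The lift of $\Exc(\pi)$ has the same numerical data as $\Exc(\pi)$: it is negative definite, and every nonzero effective cycle on it has $p_a\leq0$. By Artin's criterion \cite[Theorem 2.3]{Art62}, it can be contracted by a morphism $\pi_0\colon Z'_0\to Z_0$ to a projective surface with rational, hence $\Q$-factorial, singularities. Since $\rho(Z'_0)\leq\rho(Z')$, we have $\rho(Z_0)=1$. Write $\pi_{0*}\Theta_0=B_0+tC_0$, where $B_0$ and $C_0$ correspond to $B_Z$ and $C_Z$. Then
\[
\pi_0^*(K_{Z_0}+B_0+tC_0)=K_{Z'_0}+\Theta_0\equiv0.
\]
As $\Theta_0$ has snc support and coefficients less than $1$, the pair $(Z_0,B_0+tC_0)$ is klt. Theorem \ref{t-kollar} now gives $t\leq a$, a contradiction.
\end{proof}

\subsection{Verifying the criterion}

\begin{theorem}\label{t-ldp}
Every log del Pezzo pair $(X,\Delta)$ with standard coefficients over a perfect field $k$ of characteristic $p>41$ is quasi-$F$-split.
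\end{theorem}

\begin{proof}
We may replace $k$ by $H^0(X,\cO_X)$. Quasi-$F$-splitting can be tested after base change to the algebraic closure \cite[Corollary 3.20]{KTT25}, so we may assume that $k$ is algebraically closed.

Let $f\colon Y\to X$ be a log resolution and set $E:=f_*^{-1}\Delta_\red+\Exc(f)$. Choose an effective divisor $A$ with support $\Exc(f)$ such that $-A$ is $f$-ample, and define $B_Y$ by
\[
K_Y+B_Y=f^*(K_X+\Delta)+\epsilon A
\]
for a rational number $0<\epsilon\ll1$. Then $B_Y$ is as in Theorem \ref{t-criterion}. Condition (1) of that theorem follows from Corollary \ref{c-lift}, because $\rdown{B_Y}\leq0$.

Suppose that condition (2) fails for $q=p^\ell$. Then $(q+1)K_Y+E+\rdown{qB_Y}$ is linearly equivalent to an effective divisor, so $K_Y+\Theta$ is pseudo-effective for
\[
\Theta:=\frac{E+\rdown{qB_Y}}{q+1}.
\]
The coefficients of $B_Y$ are less than $1$, so those of $\Theta$ are at most $\frac q{q+1}$. Let $D$ be the strict transform of the part of $\Delta$ with coefficients $1-\frac1d$, $2\leq d\leq42$. Such a $d$ does not divide $q$, as $p\geq43$. Hence
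\[
1+\left\lfloor q\left(1-\tfrac1d\right)\right\rfloor\leq1+q\left(1-\tfrac1d\right)-\tfrac1d=(q+1)\left(1-\tfrac1d\right).
\]
It follows that $\Theta\leq D+\frac q{q+1}G$ for $G:=E-D_\red$, so $K_Y+D+\frac q{q+1}G$ is pseudo-effective.

Both $\frac q{q+1}$ and $\frac{41}{42}$ are standard. We can therefore apply Proposition \ref{p-gap} to the components of $G$ one after another, and conclude that $K_Y+D+\frac{41}{42}G$ is pseudo-effective. But its pushforward is at most $K_X+\Delta$, which is anti-ample. This contradiction proves (2).
\end{proof}

\section{Klt threefolds}

We can now prove the two statements on threefolds.

\subsection{The case $p>41$}

\begin{theorem}\label{t-threefold}
Over a perfect field $k$ of characteristic $p>41$, every three-dimensional $\Q$-factorial affine klt pair $(X,\Delta)$ with standard coefficients is quasi-$F$-split, and $X$ lifts to $W_2(k)$.
\end{theorem}

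\begin{proof}
Theorem \ref{t-ldp} is the hypothesis of Theorem \ref{t-reduction}, so the first assertion holds. It applies to $(X,0)$ as well, and quasi-$F$-split varieties lift to $W_2(k)$ \cite{Yob19,AZ21}.
\end{proof}

\subsection{The case $p=41$}

\begin{lemma}[cf.\ {\cite[Corollary 4.19]{KTY22}}]\label{l-fedder}
Let $P:=k[x_1,\dots,x_N]$, $\m:=(x_1,\dots,x_N)$, and $0\neq f\in\m$. If $f^{p-2}\in\m^{[p]}=(x_1^p,\dots,x_N^p)$, then $A:=P/(f)$ is not quasi-$F$-split.
\end{lemma}

\begin{proof}
Let $\alpha\colon F_*W_n(A)\to A$ be a quasi-$F$-splitting. Being additive, it factors through $W_n(A)/p$. This ring is an algebra over $W_n(k)/p=k$, so $x_i\mapsto[x_i]$ defines a ring homomorphism $\sigma\colon P\to W_n(A)/p$. It lifts $P\to A$ and commutes with $F$, as one checks on generators. Hence $\phi:=\alpha\circ\sigma\colon F_*P\to A$ is $P$-linear, and $\phi(1)=1$. The element $\sigma(f)$ lies in the image of the Verschiebung $V$, and $V(b)^2=pV(b^2)$. Thus $\sigma(f)^2=0$, and so $\phi(F_*(f^2P))=0$.

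Since $F_*P$ is free, $\phi$ lifts to $\widetilde\phi\colon F_*P\to P$. Recall from \cite{Fed83} that $\mathrm{Hom}_P(F_*P,P)$ is generated over $F_*P$ by a map $u$ such that, for ideals $I$ and $I'$, we have $u(F_*I')\subseteq I$ if and only if $I'\subseteq I^{[p]}$. Write $\widetilde\phi=u(F_*(c\,\cdot\,-))$ with $c\in P$. From $\widetilde\phi(F_*(f^2P))\subseteq(f)$ we get $cf^2\in(f^p)$, whence $c\in(f^{p-2})\subseteq\m^{[p]}$. Then $\widetilde\phi(1)\in\m$, which contradicts $\phi(1)=1$.
\end{proof}

\begin{theorem}\label{t-41}
Assume $p=41$, and set $f:=x^2+y^3+z^7+w^{41}$. Then $X:=\Spec k[x,y,z,w]/(f)$ is a $\Q$-factorial canonical, hence klt, threefold which is not quasi-$F$-split.
\end{theorem}

\begin{proof}
The origin is the only singular point of the hypersurface $X$, so $X$ is normal. The projection $(x,y,z)\colon X\to\bA^3$ is a finite homeomorphism. Hence $X$ is irreducible, and each prime divisor on $X$ is the support of a principal divisor pulled back from $\bA^3$. Thus $X$ is $\Q$-factorial.

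Every nonempty partial sum of the four monomials of $f$ defines a smooth, possibly empty, hypersurface of the torus $\mathbb G_m^4$. That is, $f$ is nondegenerate with respect to its Newton polyhedron. A regular subdivision of the normal fan therefore gives a proper birational toric morphism $\pi\colon U\to\bA^4$ such that the strict transform $X'$ of $X$ is smooth and transversal to the toric strata. For a ray with primitive generator $(a_1,\dots,a_4)\in\Z_{\geq0}^4$, the coefficient of the corresponding divisor in $K_U+X'-\pi^*(K_{\bA^4}+X)$ is
\[
a_1+a_2+a_3+a_4-\min\{2a_1,3a_2,7a_3,41a_4\}-1.
\]
This integer is greater than $-1$, because $\frac12+\frac13+\frac17+\frac1{41}>1$. By adjunction, $X$ is canonical.

Finally, a monomial $x^{2a}y^{3b}z^{7c}w^{41d}$ outside $\m^{[41]}$ has $a+b+c+d\leq20+13+5+0=38$. Hence $f^{39}\in\m^{[41]}$, and Lemma \ref{l-fedder} applies.
\end{proof}

\begin{thebibliography}{KTT+25}

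\bibitem[ABL22]{ABL22}
E.~Arvidsson, F.~Bernasconi, and J.~Lacini, \emph{On the Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. \textbf{158} (2022), 750--763.

\bibitem[Art62]{Art62}
M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[AZ21]{AZ21}
P.~Achinger and M.~Zdanowicz, \emph{Serre--Tate theory for Calabi--Yau varieties}, J. Reine Angew. Math. \textbf{780} (2021), 139--196.

\bibitem[BWX26]{BWX26}
F.~Bernasconi, J.~Witaszek, and Z.~Xu, \emph{Bounds on the index of log Calabi--Yau surfaces}, arXiv:2612.50421.

\bibitem[CTW18]{CTW18}
P.~Cascini, H.~Tanaka, and J.~Witaszek, \emph{Klt del Pezzo surfaces which are not globally $F$-split}, Int. Math. Res. Not. (2018), no.~7, 2135--2155.

\bibitem[Fed83]{Fed83}
R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

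\bibitem[FZ94]{FZ94}
H.~Flenner and M.~Zaidenberg, \emph{$\Q$-acyclic surfaces and their deformations}, Contemp. Math. \textbf{162} (1994), 143--208.

\bibitem[Gra21]{Gra21}
P.~Graf, \emph{Differential forms on log canonical spaces in positive characteristic}, J. Lond. Math. Soc. (2) \textbf{104} (2021), 2208--2239.

\bibitem[Kaw22]{Kaw22}
T.~Kawakami, \emph{Bogomolov--Sommese vanishing and liftability for surface pairs in positive characteristic}, Adv. Math. \textbf{409} (2022), Paper No.~108640.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[KN22]{KN22}
T.~Kawakami and M.~Nagaoka, \emph{Pathologies and liftability of Du Val del Pezzo surfaces in positive characteristic}, Math. Z. \textbf{301} (2022), 2975--3017.

\bibitem[Kol94]{Kol94}
J.~Koll\'ar, \emph{Log surfaces of general type; some conjectures}, Contemp. Math. \textbf{162} (1994), 261--275.

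\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[KTT+24]{KTT24}
T.~Kawakami, T.~Takamatsu, H.~Tanaka, J.~Witaszek, F.~Yobuko, and S.~Yoshikawa, \emph{Quasi-$F$-splittings in birational geometry II}, Proc. Lond. Math. Soc. (2024), arXiv:2302.13235.

\bibitem[KTT+25]{KTT25}
T.~Kawakami, T.~Takamatsu, H.~Tanaka, J.~Witaszek, F.~Yobuko, and S.~Yoshikawa, \emph{Quasi-$F$-splittings in birational geometry}, Ann. Sci. \'Ec. Norm. Sup\'er. (2025), arXiv:2208.08016.

\bibitem[KTY22]{KTY22}
T.~Kawakami, T.~Takamatsu, and S.~Yoshikawa, \emph{Fedder type criteria for quasi-$F$-splitting I}, arXiv:2204.10076.

\bibitem[Lac24]{Lac24}
J.~Lacini, \emph{On rank one log del Pezzo surfaces in characteristic different from two and three}, Adv. Math. \textbf{442} (2024).

\bibitem[Pal19]{Pal19}
K.~Palka, \emph{Cuspidal curves, minimal models and Zaidenberg's finiteness conjecture}, J. Reine Angew. Math. \textbf{747} (2019), 147--174.

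\bibitem[Pel21]{Pel21}
T.~Pe{\l}ka, \emph{Smooth $\Q$-homology planes satisfying the Negativity Conjecture}, arXiv:2111.09778.

\bibitem[PP18]{PP18}
K.~Palka and T.~Pe{\l}ka, \emph{Classification of planar rational cuspidal curves. II. Log del Pezzo models}, arXiv:1810.08180.

\bibitem[Tan14]{Tan14}
H.~Tanaka, \emph{Minimal models and abundance for positive characteristic log surfaces}, Nagoya Math. J. \textbf{216} (2014), 1--70.

\bibitem[Tan15]{Tan15}
H.~Tanaka, \emph{The X-method for klt surfaces in positive characteristic}, J. Algebraic Geom. \textbf{24} (2015), 605--628.

\bibitem[TY26]{TY26}
T.~Takamatsu and S.~Yoshikawa, \emph{Non-quasi-$F$-split canonical affine fourfolds exist in every characteristic}, arXiv:2602.14792.

\bibitem[Yob19]{Yob19}
F.~Yobuko, \emph{Quasi-Frobenius splitting and lifting of Calabi--Yau varieties in characteristic $p$}, Math. Z. \textbf{292} (2019), 307--316.

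\end{thebibliography}

\end{document}
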